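\documentclass[12pt]{amsart}

\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{LKconj}{Conjecture (Lemke--Kleitman \cite{LK})}

\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem*{example}{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\title{On the Lemke--Kleitman conjecture for prime moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{11B30, 11B50, 11P70}
\keywords{Zero-sum sequences, index of a sequence, subset sums, lattice points}

\begin{document}

\begin{abstract}
A sequence of residues modulo $n$ has \emph{index one} if, after multiplication by a suitable unit, its least positive residues add up to exactly $n$. Lemke and Kleitman conjectured in 1989 that any $n$ residues contain a subsequence of index one. This fails for many composite $n$, and the case of a prime modulus has remained open. We prove the conjecture for all sufficiently large primes $p$. In fact, $(p+3)/2$ residues suffice unless some dilate of the whole sequence has sum less than $p$, and this length is best possible. The main step is a power-saving bound, valid for every prime, on the multiplicities in a sequence with no subsequence of index one.
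\end{abstract}

\maketitle

\section{Introduction and statement of results}\label{sec:intro}

Among any $n$ integers there are some whose sum is a multiple of $n$. Lemke and Kleitman \cite{LK} proposed a strong refinement of this fact: after a change of generator of $\Z/n\Z$, the multiple should be $n$ itself. Their question is the origin of the \emph{index} of a sequence, now a standard invariant in zero-sum theory \cite{Ge, LYYZ, SC, Yuan}. The refinement is false for many composite moduli \cite{GLPPW, ZLY}. We treat prime moduli, for which it has remained open.

For $x\in\Z/n\Z$, let $[x]\in\{1,\dots,n\}$ be the least positive residue of $x$, and let $U_n$ be the group of units. A \emph{sequence} is a finite multiset of residues, and sums over a sequence are taken with multiplicity. A sequence $T$ has \emph{index one} if
\[
\sum_{x\in T}[ax]=n\qquad\text{for some }a\in U_n .
\]
We call a sequence \emph{free} if none of its subsequences has index one. A sequence of index one has sum zero in $\Z/n\Z$, but the converse fails.

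\begin{example}
Modulo $7$, the sequence $(1,4,4,5)$ has index one, since doubling it gives $(2,1,1,3)$. Now let $p\ge17$ be prime, and consider the well-known sequence (see \cite{SC})
\[
E_p=(\underbrace{2,\dots,2}_{(p-5)/2},3,3,-1)
\]
of length $(p+1)/2$. The displayed integers add up to $p$. Their subsums lie between $-1$ and $p+1$, and no nonempty subsum is $0$. Hence the only nonempty zero-sum subsequence is $E_p$ itself. If $\sum_{x\in E_p}[ax]=p$, then $[2a]\le2$, and both such units $a$ give the sum $2p$. Thus $E_p$ is free.
\end{example}

\begin{LKconj}
Every sequence of $n$ residues modulo $n$ has a subsequence of index one.
\end{LKconj}

Gao, Li, Peng, Plyley, and Wang \cite{GLPPW} found counterexamples for all $n\equiv2\pmod4$ with $n\ge22$. Zeng, Li, and Yuan \cite{ZLY} found further counterexamples when $n$ has a divisor $d\ge2$ that is small compared with $n$. These constructions use a proper subgroup, so they do not apply to primes. In the positive direction, it is shown in \cite{GLPPW} that the conclusion holds if some residue occurs at least $n/2$ times, and that $(p-2)/10$ occurrences suffice when $n=p$ is a large prime. To our knowledge, this is the closest earlier result on the prime case.

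We remove the hypothesis on multiplicities. We also describe all free sequences down to half of the conjectured length.

\begin{theorem}\label{thm:main}
There is an effectively computable constant $p_0$ with the following property. If $p\ge p_0$ is prime and $S$ is a free sequence modulo $p$ with at least $(p+3)/2$ terms, then
\[
\sum_{x\in S}[ax]<p\qquad\text{for some }a\in U_p .
\]
In particular, the Lemke--Kleitman conjecture holds for every prime $p\ge p_0$.
\end{theorem}

Savchev and Chen \cite{SC} and Yuan \cite{Yuan} reached this conclusion for long sequences, to any modulus, under the stronger hypothesis that there is no nonempty zero-sum subsequence at all. The sequence $E_p$ shows that the length in Theorem~\ref{thm:main} cannot be reduced.

\begin{remark}
Theorem~\ref{thm:main} leaves finitely many primes undecided. The value of $p_0$ given by our proof is far too large for these to be checked by computer.
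\end{remark}

We deduce Theorem~\ref{thm:main} from the following estimate, which holds for all primes.

\begin{theorem}\label{thm:mult}
There is an absolute constant $c$ such that, for every prime $p$, every free sequence $S$ modulo $p$, and every integer $m\ge1$, at most $c(p/m)^{99/100}$ residues occur in $S$ at least $m$ times.
\end{theorem}

Our starting point is the work of Angdinata, Chen, Ono, Thorner, Zhang, and Zhang \cite{ACOTZZ} on lattice triangles. They too look for a unit that makes given residues small. They expand a counting function in a Fourier series and bound the error by counting lattice points in boxes. An excess of lattice points forces a short linear relation, or \emph{resonance}, and such relations are rare. We use this scheme in Lemma~\ref{lem:moment} and Proposition~\ref{prop:seed}. In particular, it handles multiplicities near $\sqrt p$, which our other arguments do not reach.

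The theorem of \cite{ACOTZZ} concerns almost all triangles, so the resonant cases can be discarded there. We must treat every sequence, so we have to use the resonances instead. Proposition~\ref{prop:resonance} shows that a long interval of subset sums forces every other residue of high multiplicity to be resonant. This turns any large cluster of small residues into a much larger one, which is impossible for a cluster of maximal size.

\section{Number-theoretic consequences of the index condition}\label{sec:index}

From now on, $p$ is an odd prime and $S$ is a free sequence modulo $p$. For a subsequence $T$ and $a\in U_p$, let $\Sigma_a(T)$ be the set of integers $\sum_{x\in T'}[ax]$, where $T'$ runs over the subsequences of $T$, including the empty one. Freeness says that $p\notin\Sigma_a(S)$ for all $a$. In particular, $0$ is not a term of $S$, and every multiplicity is less than $p$. We repeatedly use the implication
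\begin{equation}\label{eq:dilate}
s\in\Sigma_a(T),\quad 1\le e<p,\quad es\le p\qquad\Longrightarrow\qquad es\in\Sigma_{ea}(T).
\end{equation}

\begin{lemma}\label{lem:two}
Let $x,y\in U_p$. Let $s,e$ be coprime positive integers with $se<p$ and $sx+ey=0$. Then there is $a\in U_p$ with $[ax]\le e$ and $s[ax]+e[ay]=p$.
\end{lemma}

\begin{proof}
Choose $1\le b\le e$ with $sb\equiv p\pmod e$. Then $b'=(p-sb)/e$ is a positive integer less than $p$. For $a=b/x$ we have $eay=-sb=eb'$ modulo $p$, so $[ax]=b$ and $[ay]=b'$.
\end{proof}

Intervals of subset sums starting at $1$ already play a role in \cite{GLPPW}. We need to allow intervals that start later.

\begin{proposition}\label{prop:resonance}
Let $T$ be a subsequence of $S$. Suppose that $\Sigma_a(T)$ contains every integer in $[L,\ell]$, where $1\le L\le\ell/2$ and $\ell\le p$. Let $z$ be a residue that occurs at least $m$ times in $S$ outside $T$, where $m\ge2p/\ell$. Then there are integers $e$ and $u\ne0$ such that
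\[
1\le e\le\frac{2p}{\ell},\qquad -L<u<\frac pm,\qquad eaz\equiv u\pmod p .
\]
\end{proposition}

\begin{proof}
After multiplying $S$ by $a$, we may take $a=1$. Dirichlet's approximation theorem gives $1\le e\le2p/\ell$ and $u\equiv ez$ with $|u|<\ell/2$. Since $e\le m<p$, we have $u\ne0$, and we may divide by $\gcd(e,u)$ to make $e$ and $u$ coprime. Note that $e|u|<p$. We are done unless $u\le-L$ or $u\ge p/m$.

Suppose that $u\le-L$. Then $s=-u$ lies in $\Sigma_1(T)$. Lemma~\ref{lem:two}, applied to the residues $1$ and $z$, gives $1\le b\le e$ with $bs+e[bz]=p$. By \eqref{eq:dilate}, a subsequence of $T$ together with $e\le m$ copies of $z$ has index one. This is impossible.

Suppose that $u\ge p/m$. Choose $1\le j_0\le e$ with $j_0u\equiv p\pmod e$, and put
\[
s_j=\frac{p-ju}{e}\qquad(j=j_0,\ j_0+e,\ j_0+2e,\dots).
\]
These integers start from $s_{j_0}>0$ and decrease in steps of size $u<\ell-L$. If $s_{j_0}\ge L$, then some $s_j$ lies in $[L,\ell]$. For this $j$ we have $es_j+j[ez]=p$ and $j<p/u\le m$, and \eqref{eq:dilate} again gives a subsequence of index one. Hence $0<s_{j_0}<L$. Since $j_0z\equiv-s_{j_0}\pmod p$, the pair $(j_0,-s_{j_0})$ has the required properties.
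\end{proof}

\begin{lemma}\label{lem:pair}
Let $x\ne y$ each occur at least $m$ times in $S$.
\begin{enumerate}
\item There is $a\in U_p$ such that $[ax]$ and $[ay]$ are coprime and at most $2p/m$.
\item If $z\notin\{x,y\}$ is a term of $S$, then $ix+jy+z\ne0$ for all integers $0\le i,j\le m/4$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), coprimality can be arranged at the end by dividing $a$ by a common factor. If $m^2\ge2p$, apply Proposition~\ref{prop:resonance} with $T$ consisting of $m$ copies of $x$, and with $a=1/x$, $L=1$, $\ell=m$, and $z=y$. The unit $e/x$ has the required property.

If $m^2<2p$, then $\sqrt p<2p/m$. Dirichlet's theorem gives coprime integers $e,u$ with $1\le e,|u|<\sqrt p$ and $ey=ux$. If $u>0$, take $a=e/x$. Otherwise $sx+ey=0$ with $s=-u$, and by symmetry we may assume that $s\le e$. Lemma~\ref{lem:two} gives $a$ with $[ax]<\sqrt p$ and $s[ax]+e[ay]=p$. Since $S$ is free, we must have $e>m$, and so $[ay]<p/m$.

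For (2), take $a$ as in (1). The integer $i[ax]+j[ay]+[az]$ lies strictly between $0$ and $2p$, and it is not $p$ because $S$ is free.
\end{proof}

\section{Notation and preliminary lemmas}\label{sec:prelim}

All implied constants are absolute and effective. Write $\langle x\rangle$ for the representative of $x\in\Z/p\Z$ in $(-p/2,p/2)$. For $x,y\in U_p$, define
\[
\Lambda(x,y)=\{(i,j)\in\Z^2\colon iy\equiv jx\pmod p\}.
\]
This lattice has determinant $p$. The map $\xi\mapsto(\langle\xi x\rangle,\langle\xi y\rangle)$ is an injection of $U_p$ into its nonzero points.

The next lemma is a form of \cite[Lemma~4.3]{ACOTZZ}.

\begin{lemma}\label{lem:lattice}
Let $\Lambda\subset\R^2$ be a lattice of determinant $p$. Either the points of $\Lambda$ in the box $[-t_1,t_1]\times[-t_2,t_2]$ lie on a line through the origin, or there are at most $24t_1t_2/p$ of them.
\end{lemma}

\begin{proof}
Suppose that there are $J$ such points and that they are not collinear. Their convex hull can be cut into at least $J-2\ge J/3$ lattice triangles, each of area at least $p/2$. Hence $Jp/6\le4t_1t_2$.
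\end{proof}

\begin{lemma}\label{lem:moment}
Let $A\subseteq U_p$ have $N$ elements, let $t\ge1$, and put
$R(\xi)=\#\{x\in A\colon|\langle\xi x\rangle|\le t\}$. Then
\[
\sum_{\xi\in U_p}R(\xi)^2\ll\frac{N^2t^2}{p}+N^{3/2}t .
\]
\end{lemma}

\begin{proof}
Let $H(x,y)$ be the least sup-norm of a nonzero vector of $\Lambda(x,y)$. By Lemma~\ref{lem:lattice}, the pair $(x,y)\in A^2$ contributes at most $24t^2/p+2t/H(x,y)$ to the sum. For fixed $x$, a nonzero vector of $\Lambda(x,y)$ of norm less than $p$ has two nonzero coordinates and determines $y$. Thus at most $4h^2$ values of $y$ satisfy $H(x,y)\le h$. The $\nu$th smallest of the numbers $H(x,y)$ is therefore at least $\sqrt\nu/2$, and so $\sum_{y\in A}1/H(x,y)\le4\sqrt N$.
\end{proof}

We need two facts about a finite abelian group $\Gamma$. Write $jX$ for the $j$-fold sumset of $X\subseteq\Gamma$. The first fact is that
\begin{equation}\label{eq:kneser}
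jX=\Gamma\qquad\text{if $0\in X$, the set $X$ generates $\Gamma$, and }j\ge2|\Gamma|/|X| .
\end{equation}
Indeed, if the stabilizer $H$ of $jX$ were proper, then $|X+H|\ge2|H|$, and Kneser's theorem \cite[Theorem~5.5]{TV} would give $|jX|\ge j|X+H|-(j-1)|H|>j|X|/2\ge|\Gamma|$.

The second fact is a theorem of DeVos, Goddyn, Mohar, and \v S\'amal \cite{DGMS}. If $X$ is the set of subset sums of a nonempty set $B\subseteq\Gamma$, and $H$ is the stabilizer of $X$, then
\begin{equation}\label{eq:DGMS}
|X|\ge|H|+\tfrac1{64}|B\smallsetminus H|^2 .
\end{equation}

The following lemma belongs to the theory of dense subset sums developed by Freiman, S\'ark\"ozy, and others (see \cite{SV}). We include a proof because we need to know where the interval begins. The device of covering all residues modulo the next summand appears, for instance, in \cite{CFP}.

\begin{lemma}\label{lem:sums}
There is an absolute constant $C$ with the following property. Let $t\ge2$, put $\lambda=\log_2(2t)$, and let $B$ be a set of $k$ integers in $[1,t]$. Let $m$ be a positive integer, and suppose that
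\[
\textup{(a)}\quad mk\ge C\lambda^3t,\qquad\text{or}\qquad
\textup{(b)}\quad k\ge C\lambda^3\ \text{ and }\ mk^2\ge C\lambda^8t .
\]
Then there are positive integers $d,r,\tau$ and a set of integers $B'\subseteq[1,\tau]$ such that
\[
\{db\colon b\in B'\}\subseteq B,\qquad k/\lambda^3\le r\le|B'|\le\tau\le t,
\]
and every integer in $[L,\ell]$ is a sum of elements of $B'$, each used at most $m$ times. Here
\[
\ell=\frac{mr\tau}{4},\qquad
L=\begin{cases}6\tau^2/r&\text{in case \textup{(a)}},\\
5000\lambda(\tau^2/r+\tau^{3/2})&\text{in case \textup{(b)}},\end{cases}
\]
and $1\le L\le\ell/2$.
\end{lemma}

\begin{proof}
Some interval $(t'/2,t']$ contains at least $k/\lambda$ elements of $B$. Discard the others. Any nonempty set of integers in $[1,t]$ has a subset of size at most $\lambda$ with the same greatest common divisor. Remove such subsets one after another until nothing remains, and call them \emph{packets}. There are at least $k/\lambda^2$ packets. Their greatest common divisors form a divisibility chain, so they take at most $\lambda$ values. Hence some $r\ge k/\lambda^3$ packets have the same greatest common divisor $d$. Divide these packets by $d$, let $B'$ be their union, and let $\tau=\max B'$. Then $B'\subseteq(\tau/2,\tau]$, so the elements of $B'$ are distinct modulo each $v\in B'$.

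We have $mr\ge C\tau$ in case (a). In case (b) we have $mr^2\ge C\lambda^2\tau$, and hence also $mr\ge\lambda\sqrt{C\tau}$. In both cases $L\le\ell/2$ if $C$ is large. Put $G=\lfloor L/2\rfloor$, so that $\tau\le G\le\ell/4$.

Consider the multiset consisting of $m$ copies of $B'$. We claim that we can reserve two disjoint parts of it, and choose sets $Y_1,Y_2\subseteq[0,G]$ of subset sums of the respective parts, so that
\begin{itemize}
\item each $Y_i$ meets every residue class modulo every $v\in B'$, and
\item the unreserved terms have sum at least $\ell$.
\end{itemize}

In case (a), let $j=\lceil2\tau/r\rceil$, so that $j\le3\tau/r\le m/4$. Let each part consist of $j$ copies of $B'$, and let $Y_i=j(B'\cup\{0\})$. Then $Y_i\subseteq[0,G]$, and the first property follows from \eqref{eq:kneser}. At least $m/2$ copies of $B'$ remain, which gives the second.

In case (b), let
\[
\rho=\min\big(\lfloor r/4\rfloor,\lceil12\sqrt\tau\,\rceil\big),\qquad j=\lceil128\tau/\rho^2\rceil .
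\]
Either $j=1$ or $\rho\ge r/8$, and so $j\le m$. Let $B_1,B_2$ be disjoint unions of $\rho$ packets each. Let the $i$th part consist of $j$ copies of $B_i$, and let $Y_i$ be the set of all its subset sums. Since $\rho\le13\sqrt\tau$, we have $j\le300\tau/\rho^2$, whence
\[
\max Y_i\le j\rho\lambda\tau\le300\lambda\tau^2/\rho\le L/2 .
\]
Fix $v\in B'$, and let $X$ be the set of subset sums of $B_i$ modulo $v$. No packet lies in a proper subgroup of $\Z/v\Z$. By \eqref{eq:DGMS}, either $X=\Z/v\Z$ or $|X|\ge\rho^2/64$. Thus $jX=\Z/v\Z$ by \eqref{eq:kneser}, which is the first property. At least $r/2$ packets are untouched, which gives the second. This proves the claim.

Divide the unreserved terms into two multisets with sums $\sigma_1,\sigma_2\ge G$. Let $X_i$ be the sumset of $Y_i$ and the set of subset sums of the $i$th multiset. If a finite set $X\subset\Z$ meets every class modulo $v$, then $|X\cup(X+v)|\ge|X|+v$, as one sees from the largest element in each class. Adding the terms one at a time gives $|X_i|>\sigma_i$. Hence $X_i$ omits at most $G$ integers of the interval $[0,G+\sigma_i]$ that contains it.

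An integer $s$ with $2G\le s\le\sigma_1+\sigma_2$ has at least $2G+1$ representations $s=s_1+s_2$ with $0\le s_i\le G+\sigma_i$. At least one of them has $s_1\in X_1$ and $s_2\in X_2$. Since $2G\le L$ and $\ell\le\sigma_1+\sigma_2$, the lemma follows.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:mult}}\label{sec:proofs}

We begin with Theorem~\ref{thm:mult}. Put $K=p/m$. It suffices to treat the case $K\ge K_0$, for a large absolute constant $K_0$. Indeed, the theorem is trivial for $p<K_0$. If $K<K_0\le p$, then we may decrease $m$ to $\lfloor p/K_0\rfloor$, for which $K_0\le p/m\le2K_0$.

Until the end of Section~\ref{sec:growth}, we assume for a contradiction that $K\ge K_0$ and that $A$ is a set of
\[
N=\lceil K^{0.99}\rceil
\]
residues, each occurring at least $m$ times in $S$. We write $X\lessapprox Y$ if $X\ll Y(\log K)^{O(1)}$, and $X\prec Y$ if $X\lessapprox YK^{-1/100}$.

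\subsection{Clusters of small residues}

A \emph{cluster} of size $k$ and height $t$ is a set of $k$ elements of $A$, together with a unit $a$ such that $[ax]\le t$ for each of them. Let $\kappa$ be the largest $k$ for which there is a cluster of size $k$ and height $4K/k$. The size of a cluster is at most its height, so
\begin{equation}\label{eq:kappa}
1\le\kappa\le2\sqrt K .
\end{equation}
Freeness allows us to compress a cluster of much greater height into one of this shape.

\begin{lemma}\label{lem:compress}
Suppose that there is a cluster of size $k$ and height $t$, where $2\le t\le K^3$. Suppose also that one of the following holds:
\begin{enumerate}
\item[(a)] $t\prec mk$ and $t^2\prec pk$;
\item[(b)] $1\prec k$, $\ t\prec mk^2$, and $t^2/k+t^{3/2}\prec p$.
\end{enumerate}
Then $\kappa\gtrapprox k$.
\end{lemma}

\begin{proof}
Apply the corresponding case of Lemma~\ref{lem:sums} to the integers $[ax]$, with $x$ in the cluster. Its hypothesis holds because $\lambda\ll\log K$ and $K$ is large. The elements of $B'$ have the form $[a'x]$, where $a'=a/d$. Thus $\Sigma_{a'}(S)$ contains every integer in $[L,\ell]$. Our assumptions give $L\le p$, so freeness forces $\ell<p$. This says that $\tau<4K/r$. Any $r$ elements of $B'$ now show that $\kappa\ge r\gtrapprox k$.
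\end{proof}

\subsection{A lower bound from resonance}

\begin{proposition}\label{prop:seed}
We have
\begin{equation}\label{eq:seed}
\kappa\gtrapprox K^{0.14},\qquad p\kappa^2\gtrapprox K^{2.1},\qquad p\kappa^6\gtrapprox K^{3.04}.
\end{equation}
\end{proposition}

\begin{proof}
Recall that $p\ge K$. There are three ranges, in which $m$ is respectively well below $\sqrt p$, near $\sqrt p$, and well above $\sqrt p$.

\smallskip
\emph{First, suppose that $p\le K^{1.6}$.} Let $t=\lfloor p^{3/5}\rfloor$. Averaging over $a\in U_p$ gives a cluster of height $t$ and size
\[
k\ge Nt/p\gg K^{0.99}p^{-2/5}\ge K^{0.35}.
\]
We have
\[
mk^2/t\gg K^{0.98}p^{-2/5}\ge K^{0.34},\qquad t^2/k\le tp/N\le pK^{-0.03},\qquad t^{3/2}\le pK^{-0.1}.
\]
Lemma~\ref{lem:compress}(b) gives $\kappa\gtrapprox K^{0.99}p^{-2/5}$. Hence $\kappa\gtrapprox K^{0.35}$, $p\kappa^2\gtrapprox K^{2.18}$, and $p\kappa^6\gtrapprox K^{3.7}$.

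\smallskip
\emph{Second, suppose that $K^{1.6}<p\le K^{2.17}$.} Put
\[
J=\lceil3\log_2p\rceil,\qquad M=\lceil m/(4J)\rceil,\qquad t=p/M,
\]
so that $K\le t\lessapprox K$. Let $w$ be the distribution of a sum of $J$ independent uniform elements of $\{0,\dots,M-1\}$. It is supported in $[0,m/4]$. Write $e_p(\xi)=\exp(2\pi i\xi/p)$ and $\widehat w(\xi)=\sum_jw(j)e_p(j\xi)$. Then $|\widehat w|\le1$, and the bound for a geometric sum gives
\begin{equation}\label{eq:decay}
|\widehat w(\xi)|\le\Big(\frac{p}{2M|\langle\xi\rangle|}\Big)^J\le p^{-3}\qquad\text{if }|\langle\xi\rangle|>t .
\end{equation}

Partition $A$ into three sets $A_1,A_2,A_3$ of nearly equal size. By Lemma~\ref{lem:pair}(2), the equation $ix+jy+z=0$ has no solution with $(x,y,z)\in A_1\times A_2\times A_3$ and with $i,j$ in the support of $w$. Orthogonality therefore gives
\[
\sum_{\xi\in\Z/p\Z}\Big(\sum_{x\in A_1}\widehat w(\xi x)\Big)\Big(\sum_{y\in A_2}\widehat w(\xi y)\Big)F(\xi)=0,
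\qquad\text{where } F(\xi)=\sum_{z\in A_3}e_p(\xi z).
\]
The term $\xi=0$ is $|A_1||A_2||A_3|\gg N^3$. Let $R(\xi)$ be as in Lemma~\ref{lem:moment}, and let $R^*$ be its maximum on $U_p$. By \eqref{eq:decay}, each of the sums over $x$ and $y$ has modulus at most $R(\xi)+Np^{-3}$. The terms involving $Np^{-3}$ contribute $O(N^3p^{-2})$ in total, which is negligible. The Cauchy--Schwarz inequality and Parseval's identity now yield
\[
N^3\ll\sum_{\xi\in U_p}R(\xi)^2|F(\xi)|\le R^*\Big(\sum_{\xi\in U_p}R(\xi)^2\Big)^{1/2}(pN)^{1/2}.
\]
Since $N^{1/2}K\le p$, Lemma~\ref{lem:moment} shows that the last sum is $\lessapprox N^{3/2}K$. Consequently,
\[
R^*\gtrapprox N^{7/4}(Kp)^{-1/2}\ge K^{1.23}p^{-1/2}.
\]

Take a unit $\xi$ at which the maximum is attained. One of $\pm\xi$ gives a cluster of height $t$ and size $k\ge R^*/2$. We have $pk\gtrapprox K^{2.03}$ and $mk\gtrapprox K^{1.03}$, so Lemma~\ref{lem:compress}(a) gives $\kappa\gtrapprox K^{1.23}p^{-1/2}$. Hence $\kappa\gtrapprox K^{0.145}$, $p\kappa^2\gtrapprox K^{2.46}$, and $p\kappa^6\gtrapprox K^{7.38}p^{-2}\ge K^{3.04}$.

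\smallskip
\emph{Third, suppose that $p>K^{2.17}$,} so that $m>K^{1.17}$. Let $k$ be the largest size of a cluster of height $2K$. Fix $x\in A$. For each $y\in A\smallsetminus\{x\}$, Lemma~\ref{lem:pair}(1) gives a unit $a_y$ for which $c_y=[a_yx]$ and $d_y=[a_yy]$ are coprime and at most $2K$.

Fix such a $y$, and put $H=\max(c_y,d_y)$. Every integer $s\in[H^2,mH]$ equals $ic_y+jd_y$ for some $0\le i,j\le m$. To see this, choose the coefficient of the smaller of $c_y,d_y$ in $[0,H)$ so as to match $s$ modulo $H$. Since $H^2<p$, freeness gives $mH<p$. We may therefore apply Proposition~\ref{prop:resonance} to the copies of $x$ and $y$, with $L=H^2$ and $\ell=mH$. For each $z\in A\smallsetminus\{x,y\}$, we obtain $e\le2K/H$ such that the unit $\xi=ea_y$ satisfies $[\xi y]\le2K$ and
\begin{equation}\label{eq:box}
[\xi x]\le2K,\qquad|\langle\xi z\rangle|\le4K^2 .
\end{equation}
Let $J_z$ be the number of units $\xi$ satisfying \eqref{eq:box}. Each pair $(z,\xi)$ arises from at most $k$ values of $y$, so
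\[
(N-1)(N-2)\le k\sum_{z\in A\smallsetminus\{x\}}J_z .
\]

Apply Lemma~\ref{lem:lattice} to $\Lambda(x,z)$ with $t_1=2K$ and $t_2=4K^2$. The box contains the lattice point $(c_z,d_z)$, whose coordinates are coprime. In the collinear case, every lattice point of the box is therefore an integer multiple of it. In either case, $J_z\ll K^3/p+K/c_z$. The value of $c_z$ determines $a_z$, so each value is taken by at most $k$ elements $z$. It follows that
\[
N^2\ll kNK^3/p+k^2K\log K,
\]
and hence $k\gtrapprox\min(Np/K^3,\,NK^{-1/2})\ge K^{0.16}$. Lemma~\ref{lem:compress}(a) applies with $t=2K$. It gives $\kappa\gtrapprox K^{0.16}$, and so $p\kappa^2\gtrapprox K^{2.49}$ and $p\kappa^6\gtrapprox K^{3.13}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:mult}}\label{sec:growth}

\begin{proof}[Proof of Theorem~\ref{thm:mult}]
Take a cluster of size $\kappa$ and height $t=4K/\kappa$, and let $T$ consist of $m$ copies of each of its elements. By \eqref{eq:seed},
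\[
\frac{m\kappa}{t}=\frac{p\kappa^2}{4K^2}\gtrapprox K^{0.1},
\]
so Lemma~\ref{lem:sums}(a) applies. It gives a unit $a$ and integers $r,\tau$ with
\[
\kappa\lessapprox r\le\kappa,\qquad r\le\tau\le4K/\kappa,
\]
such that $\Sigma_a(T)$ contains every integer between $L=6\tau^2/r$ and $\ell=mr\tau/4$. Here $L\le\ell/2$ and $\ell\le p$. Moreover,
\[
Q:=\frac{2p}{\ell}=\frac{8K}{r\tau}\lessapprox\frac K{\kappa^2}\lessapprox mK^{-0.1},
\]
so $Q\le m$.

By \eqref{eq:kappa}, at least $N/2$ elements $z\in A$ lie outside the cluster. For each of them, Proposition~\ref{prop:resonance} gives $1\le e\le Q$ such that $[eaz]<K$ or $[-eaz]<L$. Choosing the most frequent value of $e$ and the more frequent alternative, we obtain a cluster of height $K$ or $L$, and of size
\[
k\ge\frac N{4Q}\gg K^{-0.01}r\tau\gtrapprox K^{-0.01}\kappa^2 .
\]

We check that Lemma~\ref{lem:compress}(a) applies to this cluster. If the height is $K$, it suffices to note that $pk\gtrapprox K^{2.09}$ and $mk\gtrapprox K^{1.09}$ by \eqref{eq:seed}. If the height is $L$, then $2\le L\le K^3$, and \eqref{eq:seed} gives
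\[
\frac{mk}{L}\gg K^{-0.01}\frac{mr^2}{\tau}\gtrapprox K^{-2.01}p\kappa^2\gtrapprox K^{0.09}
\]
and
\[
\frac{L^2}{k}\ll K^{0.01}\Big(\frac\tau r\Big)^3\lessapprox\frac{K^{3.01}}{\kappa^6}\lessapprox pK^{-0.03}.
\]
In both cases we conclude that $\kappa\gtrapprox k\gtrapprox K^{-0.01}\kappa^2$. Thus $\kappa\lessapprox K^{0.01}$, which contradicts \eqref{eq:seed} when $K_0$ is large. The set $A$ therefore does not exist.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Call a sequence $T$ \emph{complete} if $\Sigma_1(T)$ consists of all the integers from $0$ to $\sigma(T):=\sum_{x\in T}[x]$.

\begin{lemma}\label{lem:complete}
Suppose that $p$ is sufficiently large and that $S$ has at least $p/2$ terms. After multiplication by a suitable unit, $S$ has a complete subsequence $T$ with $\sigma(T)\ge0.45p$.
\end{lemma}

\begin{proof}
Let $\eta>0$. By Theorem~\ref{thm:mult}, the residues of multiplicity less than $\eta p$ account for at most
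\[
\sum_{1\le m<\eta p}c(p/m)^{0.99}\le100c\,\eta^{0.01}p
\]
terms of $S$. Fix $\eta$ so that this is at most $p/100$. Let $A$ be the set of residues of multiplicity at least $\eta p$, and let $T_0$ consist of all their copies. Then $|A|=O(1)$, and $T_0$ has at least $0.49p$ terms.

By Lemma~\ref{lem:pair}(1), the ratio of any two elements of $A$ is congruent to a quotient of positive integers that are at most $2/\eta$. Clearing denominators, we may assume that $A$ consists of positive integers with greatest common divisor $1$ and largest element $t=O(1)$.

We claim that $\sigma(T_0)\le p+O(1)$. There is a positive integer $L=O(1)$ such that each integer in $[L,L+t]$ is a sum of $O(1)$ elements of $A$. Reserve enough terms of $T_0$ to form any one of these sums. If the other terms had sum at least $p$, then one of their partial sums would lie in $[p-L-t,p-L]$, and we would have $p\in\Sigma_1(S)$. This proves the claim.

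If $1\in A$, then $1$ occurs at least $t$ times, so $T_0$ is complete and we take $T=T_0$. Otherwise, let $h$ be the multiplicity of $2$ in $T_0$. Then $\sigma(T_0)\ge3(0.49p)-h$, so $h\ge0.47p-O(1)$. Multiplying $S$ by the inverse of $2$ turns these $h$ terms into copies of $1$, and we take them as $T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Normalize $S$ as in Lemma~\ref{lem:complete}, and let $T$ be a complete subsequence for which $\sigma=\sigma(T)$ is as large as possible. Then $\sigma\ge0.45p$, and $\sigma<p$ by freeness. If $T=S$, we are done.

Otherwise, let $z_1,\dots,z_j$ be the remaining terms. Maximality gives $[z_i]\ge\sigma+2$, and freeness gives $[z_i]\le p-\sigma-1$. Put
\[
D=p-2\sigma-2,\qquad u_i=2[z_i]-p .
\]
These integers are odd, and they satisfy $|u_i|\le D\le p/10$. Since $T$ has at most $\sigma$ terms,
\begin{equation}\label{eq:j}
j\ge\frac{p+3}2-\sigma=\frac{D+5}{2}.
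\end{equation}
Freeness imposes two restrictions on the $u_i$.

First, $u_i+u_{i'}>0$ whenever $i\ne i'$. Otherwise $[z_i]+[z_{i'}]$ would lie in $[p-D,p]$, and terms of $T$ would bring the sum to $p$.

Second, any odd number of positive $u_i$ have sum at most $D$. If not, take a minimal counterexample. It has at least three members, so its sum $U$ is odd and satisfies $D+2\le U\le3D$. Then $s=(p-U)/2$ lies in $[0,\sigma]$, so $2s\in\Sigma_2(T)$ by \eqref{eq:dilate}. Since $[2z_i]=u_i$ when $u_i>0$, we obtain $p=2s+U\in\Sigma_2(S)$, which is impossible.

Suppose that no $u_i$ equals $1$. At most one $u_i$ is negative, by the first restriction. We can therefore choose an odd number of positive $u_i$, at least $j-2$ of them, and each is at least $3$. By \eqref{eq:j}, their sum is at least $3(D+1)/2$. This violates the second restriction.

Hence some $u_i$ equals $1$, and the first restriction shows that all the $u_i$ are positive. Apply the second restriction to all of them if $j$ is odd, and to all but a single $1$ if $j$ is even. This gives $\sum_iu_i\le D+1$, and therefore
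\[
\sum_{x\in S}[2x]=2\sigma+\sum_{i=1}^ju_i\le2\sigma+D+1=p-1 .
\]
This proves the first assertion. It implies that a free sequence has fewer than $p$ terms, which is the second.
\end{proof}

\begin{remark}
The exponent $99/100$ in Theorem~\ref{thm:mult} has not been optimized. It cannot be lowered below $1/2$, because $m$ copies of each of $1,\dots,k$ form a free sequence whenever $mk(k+1)/2<p$. We do not know whether the exponent $1/2$ is admissible.
\end{remark}

\section*{Declaration on the use of generative AI}

This paper was written by an AI system. Its proofs use no computer calculation and have not been formally verified.

\end{document}
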